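# Long-range correlations beyond local equilibrium in a stochastic model of coupled transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stationary energy correlations of the Larralde–Sanders model, in which independent random walkers carry energy between two reservoirs and share it when they meet. The equation for these correlations does not close, and was originally solved under a local-equilibrium hypothesis. We remove this hypothesis. For a channel of length $N$, arbitrary reservoirs and a bias of order $1/N$, we prove that the energy covariance at macroscopically separated sites is $G_1/N+G_2/N^2+G_3\ln N/N^3+O(N^{-3})$, with explicit coefficients. Local equilibrium gives only the first term. The logarithmic term is present exactly when a temperature gradient is combined with a density gradient or a bias, and then rules out an expansion in powers of $1/N$. It originates in a long-range energy–energy–density correlation, which we also calculate.

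## 1. Introduction

A diffusive system held between unequal reservoirs is locally close to equilibrium, yet is correlated over its whole length [1, 2]. In one dimension, fluctuating hydrodynamics and macroscopic fluctuation theory predict pair correlations of order $1/N$, where $N$ is the system size [3]. Two problems then arise: to derive this prediction from the microscopic dynamics, and to find the corrections to it.

Both can be solved when the moment equations close or the stationary state is known. For the symmetric exclusion process, the pair correlation is a rational function of the positions and of $N$ [4], and the first correction to the large deviation functional is known [5]. The stationary state of the Kipnis–Marchioro–Presutti model [6] was shown by De Masi, Ferrari and Gabrielli to be a mixture of product measures over "hidden" temperatures [7]; see also [8]. For the harmonic process, such a mixture has been used to calculate deviations from local equilibrium [9].

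Less is known when the energy is carried by moving particles. Correlations in the random-halves model were studied, largely numerically, by Lin and Young [10], and local equilibrium was proved for related models in [11, 12]. Recently, Da Cunha proved Gaussian stationary fluctuations for an exclusion process with energy whose correlation equations do not close [13]. That result identifies the leading covariance of spatial averages, and avoids pointwise estimates of the correlations.

Larralde and Sanders [14] introduced a particularly simple model of this type. They derived an exact equation for its energy correlations, whose source involves the unknown averages $\kappa_i=\langle E_i^2/(n_i+1)\rangle$. They replaced these by their local-equilibrium values, noted that this approximation is uncontrolled, and supported it by simulations.

In this paper we treat their model without any closure assumption. We prove that their result is correct at leading order, uniformly in the two sites, and we obtain the next two terms, both for $\kappa_i$ and for the correlations. One of these terms contains $\ln N$. To our knowledge, such corrections have not previously been derived for a model of coupled transport whose correlation equations do not close.

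We use several existing ideas. The hidden temperatures are adapted from [7], and following the energy backwards in time is the duality idea of [6, 11, 12]. Truncating an orthogonal expansion by degree is familiar from [15], and section 4.3 uses the Aubin–Nitsche duality argument of numerical analysis [16]. The new step is an exact variational equation for the conditional covariance of the hidden temperatures, which allows the whole infinite hierarchy to be bounded at once.

## 2. Coupled transport model

In this section we recall the model and describe its stationary state for any system size.

### 2.1. Dynamics

The channel consists of the sites $I=\{1,\dots,L\}$, with baths at $0$ and $N:=L+1$. Site $i$ holds $n_i$ walkers with total energy $E_i$.

At each time step, $E_i$ is divided among these walkers according to the uniform distribution on the simplex. Each bath $k\in\{0,N\}$ is refilled with a Poisson number of walkers, of mean $\rho_k>0$, whose energies are independent and exponential with mean $T_k>0$. All walkers then jump independently, taking their energy with them, with probabilities
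$$P(i,i+1)=p,\qquad P(i,i-1)=q,\qquad P(i,i)=r=1-p-q.$$
Walkers which end outside $I$ are discarded. We assume $p,q,r>0$.

### 2.2. Density and temperature profiles

Let $\mathcal L_i[f]:=pf_{i-1}+qf_{i+1}-(p+q)f_i$. The stationary profiles $\rho_i=\langle n_i\rangle$ and $T_i=\langle E_i\rangle/\rho_i$ solve $\mathcal L_i[\rho]=\mathcal L_i[\rho T]=0$. The occupation numbers have the product Poisson distribution $\nu$ with means $\rho_i$ [14]. The channel therefore empties with finite mean recurrence time. Since it then forgets its past, the full stationary state is unique.

Seen backwards in time, a walker moves with the probabilities
$$Q(i,j):=\rho_jP(j,i)/\rho_i,\qquad i\in I,\quad 0\le j\le N.$$
The profile equations give $\sum_jQ(i,j)=1$ and $\sum_jQ(i,j)T_j=T_i$. Hence
$$\mu_i:=\mathcal L_i[\rho T^2]=\rho_i\sum_jQ(i,j)(T_j-T_i)^2. \tag{2.1}$$
Powers and tensor products of $P$ and $Q$ will always refer to their restrictions to $I\times I$.

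### 2.3. Stationary state

Give each occupied site a hidden temperature $\theta_i$, with $\theta_0=T_0$ and $\theta_N=T_N$. If the walkers found at $i$ after a step came from the sites $j(1),\dots,j(n_i)$, the new value is
$$\theta_i'=\sum_{a=1}^{n_i}\omega_a\theta_{j(a)}. \tag{2.2}$$
Here $\omega$ is uniform on the simplex, and is chosen independently at each site and time. The chain $(\mathbf n,\theta)$ also has a unique stationary state, in which each $\theta_i$ lies between $T_0$ and $T_N$.

Suppose that, given $(\mathbf n,\theta)$, the $E_i$ are independent gamma variables with shape $n_i$ and scale $\theta_i$. After division, a walker $a$ at site $j$ has energy $\theta_jX_a$, where the $X_a$ are independent standard exponentials. After the jumps,
$$E_i'=\Big(\sum_aX_a\Big)\sum_a\omega_a\theta_{j(a)},\qquad \omega_a=X_a\Big/\sum_{a'}X_{a'}.$$
The vector $\omega$ is uniform on the simplex and independent of the gamma variable $\sum_aX_a$, so the assumed form is preserved. *The stationary state is thus the mixture of these gamma products over the stationary law of $(\mathbf n,\theta)$.*

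## 3. Continuum limit and finite-size expansion

Following [14], define
$$C_{i,j}:=\langle E_iE_j\rangle-\langle E_i\rangle\langle E_j\rangle,\qquad \kappa_i:=\Big\langle\frac{E_i^2}{n_i+1}\Big\rangle,\qquad g_{i,j}:=C_{i,j}-2\delta_{ij}\kappa_i,$$
with $\kappa_k=\rho_kT_k^2$ at the baths. The exact equation of [14], which we recover in section 4.1, is
$$g_{i,j}=\sum_{k,l\in I}P(k,i)P(l,j)g_{k,l}+2\delta_{ij}\mathcal L_i[\kappa]. \tag{3.1}$$
Its solution is $g=\mathcal G[\kappa]$, where
$$\mathcal G[f]_{i,j}:=2\sum_{k\in I}H_{ij}(k)\mathcal L_k[f],\qquad H_{i_1\dots i_m}(k):=\sum_{t\ge0}\prod_{a=1}^mP^t(k,i_a).$$
The local-equilibrium approximation replaces $\mathcal G[\kappa]$ by $\mathcal G[\rho T^2]$.

To take the continuum limit, we fix the bath parameters and set
$$p+q=2D,\qquad p/q=e^{b/N},$$
with $0<D<1/2$ and $b\in\mathbb R$ fixed. Put $\mathsf Lf:=f''-bf'$. Then $\rho_i=\rho(i/N)$ and $T_i=T(i/N)$ exactly, where $\rho$ and $T$ are smooth and positive on $[0,1]$ and satisfy $\mathsf L\rho=\mathsf L(\rho T)=0$. Taylor expansion gives
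$$\mu_i=2DN^{-2}(\rho T'^2)(i/N)+O(N^{-4}). \tag{3.2}$$

The continuum counterparts of $P^t$ and $H$ are
$$\mathsf p_s(z,x):=2e^{b(x-z)/2}\sum_{a\ge1}e^{-(\pi^2a^2+b^2/4)s}\sin(\pi az)\sin(\pi ax),$$
$$\mathsf H(x_1,\dots,x_m;z):=\int_0^\infty\prod_{a=1}^m\mathsf p_s(z,x_a)\,ds.$$
For smooth $f$, set
$$\mathsf G[f](x,y):=2\int_0^1\mathsf H(x,y;z)\,\mathsf Lf(z)\,dz. \tag{3.3}$$
This function is continuous, since $\int\mathsf p_s(z,x)\mathsf p_s(z,y)\,dz=O(s^{-1/2}e^{-cs})$. It vanishes on the boundary of the unit square and solves
$$-(\mathsf L_x+\mathsf L_y)\mathsf G[f]=2\delta(x-y)\,\mathsf Lf(x). \tag{3.4}$$

For $x\ne y$, the function $\mathsf H(x,y;\cdot)$ is smooth on $[0,1]$ and vanishes to second order at both ends. Its derivatives are bounded uniformly when $|x-y|$ is bounded below. Therefore
$$\mathsf G[f](x,y)=2\int_0^1f(z)\,(\partial_z^2+b\partial_z)\mathsf H(x,y;z)\,dz\qquad(x\neq y), \tag{3.5}$$
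and we use this as the definition when $f$ is merely continuous.

The coefficients of the expansion are
$$G_1:=\mathsf G[\rho T^2],\qquad G_2:=\mathsf G[V],\qquad G_3:=\mathsf G[W],$$
where
$$V(x):=\frac{G_1(x,x)}{\rho(x)},\qquad W(x):=\frac{2}{\sqrt3\,\pi}\frac{T'(x)^2}{\rho(x)}.$$
None of them depends on $D$.

**Theorem.** *Write $x=i/N$ and $y=j/N$, and fix $\delta>0$. The following hold in the stationary state.*

*(i) For all $i,j\in I$,*
$$g_{i,j}=\frac{G_1(x,y)}N+O\big(N^{-3/2}(1+|i-j|)^{-1/2}\big).$$

*(ii) The deviation from local equilibrium is given by*
$$\kappa_i=\rho_iT_i^2+\frac{V(x)}N+W(x)\frac{\ln N}{N^2}+\epsilon_i,\qquad\Big(\frac1N\sum_{i\in I}\epsilon_i^2\Big)^{1/2}=O(N^{-2}).$$

*(iii) For $|x-y|\ge\delta$,*
$$g_{i,j}=\frac{G_1(x,y)}{N}+\frac{G_2(x,y)}{N^2}+G_3(x,y)\frac{\ln N}{N^3}+O(N^{-3}).$$

*(iv) For $|x-y|\ge\delta$ and $l\in I\setminus\{i,j\}$, the joint cumulant of $E_i$, $E_j$ and $n_l$ is*
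$$\langle E_i;E_j;n_l\rangle=-\frac4{N^2}\int_0^1\mathsf H(x,y,l/N;z)\,\rho(z)T'(z)^2\,dz+O(N^{-5/2}).$$

Here and below, $c>0$ and the constants implied by $O(\cdot)$ and $\lesssim$ depend only on $D$, $b$, the bath parameters and, where it appears, $\delta$.

## 4. Spatial correlations of the energy

We now prove the theorem. The estimates which concern only independent random walks are proved in the Appendix.

### 4.1. Exact equation for the conditional correlations

In a stationary time step, the numbers of walkers jumping from $j$ to $i$ are independent Poisson variables with means $\rho_jP(j,i)$. Thus, given the new configuration, its walkers choose their origins independently according to $Q$.

The old configuration is recovered by moving each walker to its origin, deleting those which reach a bath, and restoring those which had just left the channel. The last are independent Poisson numbers at sites $1$ and $L$, with means $q\rho_1$ and $p\rho_L$. Let $\Gamma$ be the Markov operator of this backward step; it preserves $\nu$. Given the old configuration, the old hidden temperatures are independent of the jumps.

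Let $\mathbf e_i$ denote a single walker at $i$. By (2.2), the bounded function
$$(i,\eta)\mapsto\langle\theta_i\mid\mathbf n=\eta+\mathbf e_i\rangle-T_i$$
is invariant under $Q\otimes\Gamma$. Since $Q^t\to0$, it vanishes. Hence $\langle\theta_i\mid\mathbf n\rangle=T_i$ at every occupied site.

For occupied sites, let $\chi(i,j;\mathbf n):=\operatorname{Cov}(\theta_i,\theta_j\mid\mathbf n)$, and put
$$F(i,j;\eta):=\chi(i,j;\eta+\mathbf e_i+\mathbf e_j),\qquad B(i;\eta):=\chi(i,i;\eta+\mathbf e_i). \tag{4.1}$$
These bounded functions satisfy
$$F(i,i;\eta)=B(i;\eta+\mathbf e_i). \tag{4.2}$$
We call any pair of functions *admissible* if it is square integrable with respect to $\nu$ and satisfies (4.2).

At a site with $n$ walkers, the weights in (2.2) obey $\langle\omega_a\omega_{a'}\rangle=(1+\delta_{aa'})/[n(n+1)]$. Two different walkers have independent origins. A single walker selected twice contributes, in addition, the variance of $T$ at its origin, which is $\mu_i/\rho_i$ by (2.1). Write $AF:=(Q\otimes Q\otimes\Gamma)F$ and $AB:=(Q\otimes\Gamma)B$. Stationarity then gives
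$$\begin{aligned}n_i(n_j+\delta_{ij})\chi(i,j;\mathbf n)={}&n_i(n_j-\delta_{ij})\,AF(i,j;\mathbf n-\mathbf e_i-\mathbf e_j)\\&+2\delta_{ij}n_i\big[AB(i;\mathbf n-\mathbf e_i)+\mu_i/\rho_i\big].\end{aligned} \tag{4.3}$$

Every admissible pair $U'=(F',B')$ arises from some function $\chi'$ as in (4.1). Multiply (4.3) by $\chi'$, sum over $i$ and $j$, and average over $\nu$. On the left, split
$$n_i(n_j+\delta_{ij})=n_i(n_j-\delta_{ij})+2\delta_{ij}n_i.$$
Using the Poisson identity $\nu(n_if(\mathbf n))=\rho_i\,\nu(f(\eta+\mathbf e_i))$, we find that $U=(F,B)$ satisfies
$$\mathcal A(U',U)=2\sum_i\mu_i\,\nu(B'(i;\cdot))\qquad\text{for all admissible }U', \tag{4.4}$$
where
$$\mathcal A(U',U):=\sum_{i,j}\rho_i\rho_j\,\nu\big(F'(F-AF)\big)+2\sum_i\rho_i\,\nu\big(B'(B-AB)\big).$$

We next expand in the occupation numbers. Let $\mathcal D_lf(\eta):=f(\eta+\mathbf e_l)-f(\eta)$. For $\mathbf l\in I^m$, set
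$$f_m(\mathbf l):=\nu(\mathcal D_{l_1}\cdots\mathcal D_{l_m}f),\qquad\rho_{\mathbf l}:=\rho_{l_1}\cdots\rho_{l_m}.$$
Parseval's identity for the Poisson–Charlier polynomials [17] states that
$$\nu(fh)=\sum_{m\ge0}\frac1{m!}\sum_{\mathbf l\in I^m}\rho_{\mathbf l}f_m(\mathbf l)h_m(\mathbf l)\qquad\text{for } f,h\in L^2(\nu).$$
Since the walkers move independently, $\mathcal D_l\Gamma f=\sum_{k\in I}Q(l,k)\Gamma\mathcal D_kf$, and so $(\Gamma f)_m=Q^{\otimes m}f_m$. Therefore
$$\mathcal A(U',U)=\sum_{m\ge0}\frac1{m!}\big[a_{m+2}(F_m',F_m)+2a_{m+1}(B_m',B_m)\big], \tag{4.5}$$
where, for functions on $I^m$,
$$a_m(f,h):=\sum_{\mathbf l}\rho_{\mathbf l}\,f\,(1-Q^{\otimes m})h=\sum_{\mathbf l}\rho_{\mathbf l}\,h\,(1-P^{\otimes m})f. \tag{4.6}$$

Different values of $m$ are coupled only through (4.2), which becomes
$$F_m(i,i;\mathbf l)=B_m(i;\mathbf l)+B_{m+1}(i;\mathbf l,i).$$
Write $f^\circ(i):=f(i,\dots,i)$. Applying this relation three times shows that every admissible pair satisfies
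$$B_0=F_0^\circ-F_1^\circ+F_2^\circ-B_3^\circ. \tag{4.7}$$

Finally, section 2.3 gives $\langle E_iE_j\mid\mathbf n,\theta\rangle=n_i(n_j+\delta_{ij})\theta_i\theta_j$. It follows that
$$g_{i,j}=\rho_i\rho_jF_0(i,j),\qquad\kappa_i=\rho_iT_i^2+\rho_iB_0(i),\qquad\langle E_i;E_j;n_l\rangle=\rho_i\rho_j\rho_lF_1(i,j;l), \tag{4.8}$$
the last for distinct $i,j,l$. Taking $U'$ independent of $\eta$ in (4.4) recovers (3.1). Local equilibrium amounts to discarding $B_0$.

### 4.2. Control of the hierarchy

We extend functions on $I^m$ by zero to $\mathbb Z^m$. We write $\|\cdot\|$ for the unnormalised $\ell^2$ norm and $\nabla$ for nearest-neighbour differences. Three elementary facts will be needed.

First, (4.6) gives
$$a_m(f,f)=\frac12\sum_{\mathbf k,\mathbf l\in I^m}\rho_{\mathbf k}Q^{\otimes m}(\mathbf k,\mathbf l)[f(\mathbf k)-f(\mathbf l)]^2+\frac12\sum_{\mathbf k}\rho_{\mathbf k}f(\mathbf k)^2\,[2-Q^{\otimes m}1-P^{\otimes m}1](\mathbf k).$$
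This is nonnegative for every $m$. For $m\le4$, the probabilities of moving a single coordinate, and of exiting from a site next to the boundary, are bounded below. Thus
$$\|\nabla f\|^2\lesssim a_m(f,f)\qquad(m\le4). \tag{4.9}$$

Second, the jump probabilities of $Q$ differ from the symmetric ones $(D,r,D)$ by $O(1/N)$. Summing the symmetric part by parts gives
$$|a_m(f,h)|\lesssim\big(\|\nabla f\|+N^{-1}\|f\|\big)\|\nabla h\|.$$
By the Poincaré inequality $\|f\|\lesssim N\|\nabla f\|$,
$$|a_m(f,h)|\lesssim\|\nabla f\|\,\|\nabla h\|\qquad(m\le4). \tag{4.10}$$

Third, transience of the simple random walk on $\mathbb Z^3$ implies $h(\mathbf k)^2\lesssim\|\nabla h\|^2$ for every finitely supported $h$ on $\mathbb Z^3$. Applying this to $f(i,\cdot,\cdot,\cdot)$ and summing over $i$, we obtain
$$\|f^\circ\|\lesssim\|\nabla f\|\qquad\text{for $f$ on }I^4. \tag{4.11}$$
This is the reason for continuing (4.7) until functions of four sites appear.

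We now construct an approximate solution of (4.4). For $M=P$ or $Q$, and $h$ on $I$, define
$$\Psi_m^Mh(i_1,\dots,i_m):=\sum_{t\ge0}\sum_{k\in I}h_k\prod_{a=1}^mM^t(i_a,k).$$
Then $(1-M^{\otimes m})\Psi_m^Mh$ equals $h_k$ at $(k,\dots,k)$ and vanishes elsewhere. For $\psi$ on $I^3$, write $\psi^\flat(i,l):=\psi(i,i,l)$. In Appendix A.2 we prove that
$$\|\nabla(\Psi_2^Mh)^\circ\|+\|\nabla(\Psi_3^Mh)^\flat\|+\|\nabla(\Psi_3^Mh)^\circ\|\lesssim\|h\|. \tag{4.12}$$

Put
$$\tilde F_0:=\Psi_2^Q(2\mu/\rho^2),\qquad\tilde F_1:=-\Psi_3^Q(2\mu/\rho^3).$$
By construction,
$$a_2(f,\tilde F_0)=2\sum_i\mu_if^\circ(i),\qquad a_3(f,\tilde F_1)=-2\sum_i\mu_if^\circ(i). \tag{4.13}$$
Since $\rho_iQ^t(i,k)=\rho_kP^t(k,i)$, we also have
$$\rho_i\rho_j\tilde F_0(i,j)=\mathcal G[\rho T^2]_{i,j},\qquad\rho_i\rho_j\rho_l\tilde F_1(i,j;l)=-2\sum_kH_{ijl}(k)\mu_k. \tag{4.14}$$

Define the admissible pair $\tilde U=(\tilde F,\tilde B)$ by
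$$\tilde F(i,j;\eta):=\tilde F_0(i,j)+\sum_l\tilde F_1(i,j;l)(\eta_l-\rho_l),\qquad\tilde B(i;\eta):=\tilde F(i,i;\eta-\mathbf e_i),$$
where the affine formula is used also when $\eta_i=0$. Then $\tilde B_0=\tilde F_0^\circ-\tilde F_1^\circ$ and $\tilde B_1=\tilde F_1^\flat$, and all coefficients with $m\ge2$ vanish. By (3.2) and (4.12),
$$\|\mu\|+\|\nabla\tilde F_0^\circ\|+\|\nabla\tilde B_0\|+\|\nabla\tilde B_1\|\lesssim N^{-3/2}. \tag{4.15}$$

For any admissible $U'$, equations (4.4), (4.5) and (4.13) give
$$\mathcal A(U',U-\tilde U)=2\sum_i\mu_i\big[B_0'-(F_0')^\circ+(F_1')^\circ\big](i)-2a_1(B_0',\tilde B_0)-2a_2(B_1',\tilde B_1).$$
By (4.7), the bracket equals $(F_2')^\circ-(B_3')^\circ$. By (4.10), (4.11) and (4.15), the right-hand side is therefore bounded in modulus by a constant times
$$N^{-3/2}\big(\|\nabla F_2'\|+\|\nabla B_3'\|+\|\nabla B_0'\|+\|\nabla B_1'\|\big)\lesssim N^{-3/2}\mathcal A(U',U')^{1/2}.$$
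The last inequality uses (4.9) and the nonnegativity of all the other terms of $\mathcal A(U',U')$.

We may take $U'=U-\tilde U$, for which $\mathcal A(U',U')$ is finite by square integrability. This gives the central estimate
$$\mathcal A(U-\tilde U,U-\tilde U)\lesssim N^{-3}.$$
Together with (4.9), (4.11) and (4.15), it implies
$$\|\nabla B_0\|+\|\nabla B_1\|+\|F_2^\circ\|+\|B_3^\circ\|\lesssim N^{-3/2}. \tag{4.16}$$

Part (i) now follows. By (3.2) and (A.7), the local-equilibrium solution satisfies
$$\mathcal G[\rho T^2]_{i,j}=N^{-1}G_1(x,y)+O\big(N^{-2}(1+|i-j|)^{-1}\big). \tag{4.17}$$
By (4.8), its error is
$$g_{i,j}-\mathcal G[\rho T^2]_{i,j}=\mathcal G[\rho B_0]_{i,j}=-2a_1(H_{ij},B_0).$$
Estimate (A.5) gives $\|\nabla H_{ij}\|\lesssim(1+|i-j|)^{-1/2}$, so (4.10) and (4.16) complete the proof of (i).

### 4.3. Corrections to local equilibrium

To identify $B_0$, we insert two particular admissible pairs in (4.4). For $\psi$ on $I^2$, take $F'=\psi$ and $B'=\psi^\circ$. For $\psi$ on $I^3$, take
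$$F'(i,j;\eta)=\sum_l\psi(i,j,l)(\eta_l-\rho_l),\qquad B'(i;\eta)=F'(i,i;\eta-\mathbf e_i).$$
Using (4.13), we obtain respectively the exact identities
$$a_2(\psi,F_0-\tilde F_0)=-2a_1(\psi^\circ,B_0), \tag{4.18}$$
$$a_3(\psi,F_1-\tilde F_1)=2a_1(\psi^\circ,B_0)-2a_2(\psi^\flat,B_1). \tag{4.19}$$

Choose $\psi=\Psi_2^Ph$ in (4.18) and $\psi=\Psi_3^Ph$ in (4.19). By the second form of (4.6), the left-hand sides become
$$\sum_i\rho_i^2h_i(F_0-\tilde F_0)^\circ(i)\qquad\text{and}\qquad\sum_i\rho_i^3h_i(F_1-\tilde F_1)^\circ(i).$$
By (4.10), (4.12) and (4.16), both right-hand sides are $O(N^{-3/2}\|h\|)$. Since $h$ is arbitrary,
$$\|F_0^\circ-\tilde F_0^\circ\|+\|F_1^\circ-\tilde F_1^\circ\|\lesssim N^{-3/2}. \tag{4.20}$$
Substituting (4.16) and (4.20) into (4.7), we find
$$\|B_0-\tilde F_0^\circ+\tilde F_1^\circ\|\lesssim N^{-3/2}. \tag{4.21}$$

It remains to evaluate the two explicit terms. By (4.14) and (4.17),
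$$\rho_i\tilde F_0^\circ(i)=V(x)/N+O(N^{-2}). \tag{4.22}$$
Let $R_i:=\min(i,N-i)$. By (4.14), (3.2) and (A.9),
$$-\rho_i\tilde F_1^\circ(i)=\frac2{\rho_i^2}\sum_kH_{iii}(k)\mu_k=W(x)\frac{\ln N}{N^2}+O\Big(\frac{1+\ln(N/R_i)}{N^2}\Big).$$
Since $\sum_i[1+\ln(N/R_i)]^2\lesssim N$, both remainders have norm $O(N^{-3/2})$. With (4.8) and (4.21), this proves (ii).

The logarithm thus comes from the three-point function $F_1$ at coinciding sites. Three walkers which start together are again together at time $t$ with probability of order $1/t$, and this is summed up to times of order $N^2$.

### 4.4. Expansion of the correlations

Let $|x-y|\ge\delta$. We insert (ii) in $g=\mathcal G[\kappa]$, identifying functions on $[0,1]$ with their values at the points $k/N$:
$$g=\mathcal G[\rho T^2]+\frac1N\mathcal G[V]+\frac{\ln N}{N^2}\mathcal G[W]+\mathcal G[\epsilon]. \tag{4.23}$$
Here $\epsilon_0$ and $\epsilon_N$ are defined by the same formula as the other $\epsilon_k$. They are $O(N^{-2}\ln N)$, because $V$ vanishes at the ends. By the Cauchy–Schwarz inequality, $\sum_{k=0}^N|\epsilon_k|\lesssim N^{-1}$.

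The first term of (4.23) is $G_1/N+O(N^{-3})$, by (4.17). For the others we use summation by parts: if $h(0)=h(N)=0$, then
$$\sum_{k\in I}h(k)\mathcal L_k[f]=\sum_{k\in I}f_k\big[ph(k+1)+qh(k-1)-(p+q)h(k)\big]+pf_0h(1)+qf_Nh(L). \tag{4.24}$$
For $h=H_{ij}$, the coefficient of every $f_k$ on the right is $O(N^{-2})$, by (A.5) and $p-q=O(1/N)$. Hence $\mathcal G[\epsilon]_{i,j}=O(N^{-3})$.

Now let $f$ be a fixed continuous function of bounded variation, so that $\sum_k|\mathcal L_k[f]|=O(1)$. By (A.8), replacing $H_{ij}(k)$ by $h(k)=D^{-1}\mathsf H(x,y;k/N)$ changes $\mathcal G[f]_{i,j}$ by $O(N^{-2})$. For this $h$, the boundary terms in (4.24) are $O(N^{-2})$, and the bracket is
$$N^{-2}(\partial_z^2+b\partial_z)\mathsf H(x,y;k/N)+O(N^{-3}).$$
The resulting Riemann sum approximates (3.5) to within $O(1/N)$. Therefore
$$\mathcal G[f]_{i,j}=N^{-1}\mathsf G[f](x,y)+O(N^{-2}). \tag{4.25}$$

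This applies to the smooth function $W$, and it also applies to $V$. Indeed, by (4.15), the linear interpolations of $N\tilde F_0^\circ$ have total variation at most $N^{3/2}\|\nabla\tilde F_0^\circ\|\lesssim1$. By (4.22), they converge uniformly to $V/\rho$, so $V$ has bounded variation. Substituting (4.25) into (4.23) proves (iii).

For (iv), take $\psi(k,k',k'')=\sum_tP^t(k,i)P^t(k',j)P^t(k'',l)$ in (4.19). The left-hand side is $\rho_i\rho_j\rho_l(F_1-\tilde F_1)(i,j;l)$. By (A.6), each of the $O(N^2)$ differences of $\psi^\flat$ is $O(N^{-2})$, so
$$\|\nabla\psi^\circ\|\lesssim\|\nabla\psi^\flat\|\lesssim N^{-1}.$$
The right-hand side of (4.19) is thus $O(N^{-5/2})$. Evaluating (4.14) by means of (3.2) and (A.7) gives (iv), and completes the proof of the theorem. ∎

## 5. Explicit results

We apply the theorem to the three situations which were studied numerically in [14].

### 5.1. Temperature gradient alone

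Let $b=0$ and $\rho_0=\rho_N=\rho$, and put $\Delta T:=T_N-T_0$. For $x\le y$,
$$\int_0^1\mathsf H(x,y;z)\,dz=\int_0^\infty\mathsf p_{2s}(x,y)\,ds=\tfrac12x(1-y).$$
Thus $G_1=2\rho(\Delta T)^2x(1-y)$, which is the result of [14], and $V=2(\Delta T)^2x(1-x)$. Since $W$ is constant, $G_3=0$. For $y-x\ge\delta$ we obtain
$$g_{i,j}=\frac{2\rho(\Delta T)^2}{N}\Big(1-\frac{2}{\rho N}\Big)x(1-y)+O(N^{-3}).$$
Local equilibrium therefore overestimates the correlations by the fraction $2/(\rho N)$, to leading order. At the values $\rho=10$ and $L=41$ used in [14], this is about $0.5\%$, which is consistent with the close agreement reported there.

The logarithm still appears in the on-site variance. By (ii), (4.20) and (4.22),
$$C_{i,i}=2\rho T_i^2+\frac{2(\rho+2)(\Delta T)^2}{N}x(1-x)+\frac{4(\Delta T)^2}{\sqrt3\,\pi\rho}\frac{\ln N}{N^2},$$
up to a remainder whose root mean square over the sites is $O(N^{-2})$.

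### 5.2. Temperature and density gradients together

For $b=0$, the density is linear and $\rho^2T'=J:=\rho_0\rho_N\Delta T$. Thus $W$ is proportional to $\rho^{-5}$, and (3.3) gives
$$G_1=4J^2\int_0^1\frac{\mathsf H(x,y;z)}{\rho(z)^3}\,dz,\qquad G_3=\frac{40\sqrt3}{\pi}J^2(\rho_N-\rho_0)^2\int_0^1\frac{\mathsf H(x,y;z)}{\rho(z)^7}\,dz.$$
When both gradients are present, $G_3$ is strictly positive in the interior of the square. The correlations then have no asymptotic expansion in powers of $1/N$. In particular, unlike those of the exclusion process, they are not a rational function of $i$, $j$ and $N$.

### 5.3. Biased dynamics

For general $b$, the product $\rho^2T'$ is proportional to $e^{bx}$, and $u:=\rho'/\rho$ satisfies $u'=bu-u^2$. Differentiating $W$ gives
$$\mathsf LW=(2b^2-20bu+30u^2)\,W.$$
The polynomial factor can vanish identically only if $u$ is constant. This forces $u=0$ or $u=b$, for which the factor equals $2b^2$ or $12b^2$. By (3.4), we conclude that *$G_3$ vanishes identically if and only if either $T_0=T_N$, or both $b=0$ and $\rho_0=\rho_N$.*

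The scaling $p-q=O(1/N)$ cannot simply be dropped. To see this, note that (4.3) holds for any $p$, $q$ and $L$. It has the form
$$\chi=K\chi+\frac{2\delta_{ij}\mu_i}{\rho_i(n_i+1)},$$
where $K$ is a sub-Markov operator under which each of the two marked sites performs an absorbed $Q$-walk. Hence $K^t\chi\to0$, and iteration shows that $\chi$ is at least as large as the source term. By (4.8) and Jensen's inequality,
$$g_{i,j}\ge0,\qquad\kappa_i-\rho_iT_i^2\ge\frac{2\mu_i}{\rho_i+2}.$$

If $p<q$ are fixed and $T_0\ne T_N$, then as $N\to\infty$,
$$T_1\to\frac{p\rho_0T_0+(q-p)\rho_NT_N}{p\rho_0+(q-p)\rho_N}\ne T_0.$$
Thus $\mu_1\ge p\rho_0(T_1-T_0)^2$ stays bounded below. For a fixed bias, the local-equilibrium value of $\kappa_1$ is therefore wrong even in the limit of an infinite channel.

## 6. Conclusions

We have obtained the energy correlations of a model of coupled transport without assuming a closure of their equations. Local equilibrium gives the correct term of order $1/N$. The next term comes from the variance of the hidden temperature. The one after it comes from the dependence of this variance on the positions of the walkers, and carries a logarithm whose coefficient is independent of the diffusion constant.

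The three-term expansion is proved at macroscopic separation, and the sharp remainder for $\kappa_i$ is proved in mean square; pointwise, our estimate gives $O(N^{-3/2})$. The argument also uses the fact that the motion of the walkers does not depend on their energy. Whether the same logarithm occurs for energy-dependent motion, as in the model of [10], is not settled here.

## Appendix. Estimates for independent random walks

### A.1. Transition probabilities

Let $S$ be the symmetric tridiagonal matrix on $I$ with diagonal entries $r$ and off-diagonal entries $\sqrt{pq}$. For $M=P$ or $Q$,
$$M^t(i,k)=\gamma(i/N)^{-1}S^t(i,k)\,\gamma(k/N), \tag{A.1}$$
where $\gamma(x)=e^{bx/2}$ for $P$, and $\gamma(x)=\rho(x)e^{-bx/2}$ for $Q$. With $\lambda(\xi):=r+2\sqrt{pq}\cos\xi$ and $\lambda_a:=\lambda(\pi a/N)$,
$$S^t(i,k)=\frac2N\sum_{a=1}^L\lambda_a^t\sin\frac{\pi ai}N\sin\frac{\pi ak}N. \tag{A.2}$$

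Put $\bar P_t(k,i):=N^{-1}\mathsf p_{Dt/N^2}(k/N,i/N)$ and $\mathcal E_t(u):=\exp(-c|u|/\sqrt t-ct/N^2)$. For $t\ge1$, $\alpha=0,1,2$ and $M=P$ or $S$, we have the standard bounds
$$|\nabla^\alpha M^t(k,i)|\lesssim t^{-(1+\alpha)/2}\mathcal E_t(k-i),\qquad|P^t(k,i)-\bar P_t(k,i)|\lesssim t^{-3/2}\mathcal E_t(k-i). \tag{A.3}$$
Differences are taken in $k$, within $\{0,\dots,N\}$. The first bound also holds for the derivatives of $\bar P_t$, for all $t>0$, with a time derivative counting as two space derivatives.

We recall the derivation. Since $r>0$, for $w=\xi+\mathrm i\zeta$ with $|\xi|\le\pi$ and $|\zeta|\le1$ we have
$$|\lambda(w)|\le e^{-c\xi^2+\zeta^2/2},\qquad\lambda(w)=e^{-D(w^2+b^2/(4N^2))}+O(|w|^4+N^{-4}).$$

For $t\le N^2$, write the kernel on $\mathbb Z$ as $(2\pi)^{-1}\int_{-\pi}^\pi\lambda(\xi)^te^{\mathrm iu\xi}d\xi$, and shift the contour to $\zeta=\pm t^{-1/2}$. This produces the factor $e^{-|u|/\sqrt t}$. Each difference contributes a factor $O(|w|)$, and comparison with the Gaussian contributes $O(t|w|^4+tN^{-4})$. Integration over $\xi$ gives the stated powers of $t$. The method of images transfers these bounds to $S^t$, since all images lie at distance at least $|k-i|$ and their contributions sum geometrically.

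For $t>N^2$, the same estimates are applied term by term in (A.2). The weights in (A.1) preserve the bounds, because $N^{-1}e^{-ct/N^2}\lesssim t^{-1/2}e^{-ct/(2N^2)}$.

We sum these estimates over time using
$$\sum_{t\ge1}t^{-1-\alpha/2}e^{-cR/\sqrt t}\lesssim(1+R)^{-\alpha}\qquad(\alpha=1,2). \tag{A.4}$$
The terms with $t=0$ satisfy the resulting bounds trivially. Since $P^t(1,i)$ and $P^t(L,i)$ are themselves first differences, we obtain
$$|\nabla^\alpha H_{ij}(k)|\lesssim(1+|k-i|+|k-j|)^{-\alpha}\quad(\alpha=1,2),\qquad H_{ij}(1)+H_{ij}(L)\lesssim(1+|i-j|)^{-2}. \tag{A.5}$$
Similarly, for $M=P$ or $S$ and a difference in $k$ or $k'$,
$$\Big|\nabla\sum_{t\ge0}M^t(k,i)M^t(k,j)M^t(k',l)\Big|\lesssim(1+|k-i|+|k-j|+|k'-l|)^{-2}. \tag{A.6}$$

### A.2. Sources on the diagonal

We prove (4.12). Multiplication by a smooth weight is bounded for $\|\cdot\|$, and also for $\|\nabla\cdot\|$ by the Poincaré inequality. By (A.1), it therefore suffices to treat $M=S$.

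Let $\psi=\Psi_3^Sh$. By (A.6),
$$|\nabla\psi^\flat(i,i+d)|\lesssim\sum_k\frac{|h_k|}{(1+|i-k|+|i+d-k|)^2}.$$
For fixed $d$, this is a convolution with a kernel of total mass $O(1/(1+|d|))$. Young's inequality gives
$$\|\nabla\psi^\flat\|^2\lesssim\sum_d(1+|d|)^{-2}\|h\|^2\lesssim\|h\|^2.$$
Each difference of $\psi^\circ$ is a sum of two differences of $\psi^\flat$, so $\|\nabla\psi^\circ\|\lesssim\|h\|$ as well.

Now let $\beta=(\Psi_2^Sh)^\circ$ and $\hat h_m:=\sum_kh_k\cos(\pi mk/N)$. By (A.2),
$$\beta(i)=\frac1{N^2}\sum_{a,a'=1}^L\frac{[\cos(\pi mi/N)-\cos(\pi ni/N)](\hat h_m-\hat h_n)}{1-\lambda_a\lambda_{a'}},\qquad m=|a-a'|,\quad n=a+a'.$$
The denominator is at least $cn^2/N^2$. For $v$ on $\{0,\dots,L\}$, put $\check v_m:=\sum_iv_i\sin(\pi m(i+\frac12)/N)$. Then
$$\Big|\sum_iv_i[\beta(i+1)-\beta(i)]\Big|\lesssim\frac1N\sum_{0\le m<n<2N}\frac{(m|\check v_m|+n|\check v_n|)(|\hat h_m|+|\hat h_n|)}{n^2}.$$

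The two products with equal indices are bounded using $\sum_{n>m}m/n^2\le1$ and $\sum_{m<n}1/n=1$. The two mixed products have weight at most $1/n$. They are bounded using Hardy's inequality, which states that the averaging operator $(x_m)\mapsto(n^{-1}\sum_{m<n}x_m)$ has norm at most $2$ on $\ell^2$.

The right-hand side is thus $O(N^{-1}\|\check v\|\,\|\hat h\|)$. By Parseval's identity on $\mathbb Z/2N\mathbb Z$, this is $O(\|v\|\,\|h\|)$. Hence $\|\nabla\beta\|\lesssim\|h\|$.

### A.3. Passage to the continuum

Let $f$ be a fixed smooth function. For sites $i_1,\dots,i_m$, put $x_a=i_a/N$ and $d=\max|i_a-i_{a'}|$. If $m=2$, or if $m=3$ and $d\ge1$, then
$$\sum_kH_{i_1\dots i_m}(k)f(k/N)=\frac{N^{3-m}}D\int_0^1\mathsf H(x_1,\dots,x_m;z)f(z)\,dz+O\big((1+d)^{1-m}\big). \tag{A.7}$$

To prove this, let
$$\Phi(t):=\int_0^Nf(k/N)\prod_a\bar P_t(k,i_a)\,dk,$$
so that the main term of (A.7) is $\int_0^\infty\Phi$. For each $t\ge1$ we make three replacements.

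1. We replace each $P^t$ by $\bar P_t$.
2. We replace the sum over $k$ by an integral. The error of the trapezoidal rule is bounded by the integral of the modulus of the second derivative.
3. We replace $\Phi(t)$ by $\int_t^{t+1}\Phi$, with an error at most $\sup_{[t,t+1]}|\Phi'|$.

By (A.3), each replacement costs $O(t^{-(m+1)/2}e^{-cd/\sqrt t})$. By (A.4), these errors sum to $O((1+d)^{1-m})$. The term $t=0$ and the integral $\int_0^1\Phi$ are both $O(e^{-cd})$. This proves (A.7).

Without the sum over $k$, only the first and third replacements are needed. For $m=2$, each costs $O(t^{-2}e^{-cd/\sqrt t})$. Thus, uniformly in $k$,
$$H_{ij}(k)=D^{-1}\mathsf H(x,y;k/N)+O(|i-j|^{-2})\qquad(i\ne j). \tag{A.8}$$

Finally, consider three coinciding sites. Let $\phi_t$ be the centred Gaussian density of variance $2Dt$. In the image formula for $\bar P_t(k,i)$, the direct term is
$$\phi_t(k-i)\,e^{b(i-k)/(2N)-Db^2t/(4N^2)},$$
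and every other image lies at distance at least $\max(R_i,|k-i|)$. For $1\le t\le R_i^2$, estimate (A.3) therefore gives
$$P^t(k,i)=\phi_t(k-i)+O\big((t^{-3/2}+R_i^{-1})e^{-c|k-i|/\sqrt t}\big).$$
The function $\phi_t^3$ has integral $1/(4\sqrt3\,\pi Dt)$ and total variation $O(t^{-3/2})$. Hence
$$\sum_{k\in I}P^t(k,i)^3f(k/N)=\frac{f(x)}{4\sqrt3\,\pi Dt}+O\big(t^{-3/2}+t^{-1/2}R_i^{-1}\big).$$
These errors sum to $O(1)$ over $t\le R_i^2$. The later times contribute at most a constant times
$$\sum_{t>R_i^2}t^{-1}e^{-ct/N^2}\lesssim1+\ln(N/R_i).$$
We conclude that
$$\sum_kH_{iii}(k)f(k/N)=\frac{f(x)\ln N}{2\sqrt3\,\pi D}+O\big(1+\ln(N/R_i)\big). \tag{A.9}$$
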